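# One-Sided Gaussian Prepivoting in Rerandomized Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomization test built on a Gaussian prepivoted statistic is exact under Fisher's sharp null. Cohen and Fogarty proved that it is also asymptotically valid under Neyman's weak null, provided that its acceptance regions and the balance criterion are convex and mirror symmetric. Symmetry excludes one-sided tests, and a recent inequality of Fogarty removes it under complete randomization. We determine what happens without symmetry under rerandomization. Validity can fail at every level $\alpha<1/2$, even for the one-sided max-$t$ statistic under the Mahalanobis criterion. We find the exact worst-case size, which exceeds $\alpha$ only slightly. For $\alpha\le 0.1$ we also find the exact boundary of validity in terms of the canonical correlation between outcomes and covariates. In particular, the 5% test is valid in every dimension and under every convex criterion when $R^2\le 0.975$. Finally, prepivoting conditionally on the observed imbalance is valid for all $\alpha\le1/2$, whatever the correlation and the shape of the criterion.

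## 1 Introduction

An experimenter who tests for the absence of an effect may have in mind Fisher's sharp null, under which no unit responds to treatment, or Neyman's weak null, which constrains only the average effect. Randomization tests are exact for the first. With a suitable statistic they are also asymptotically valid for the second (Wu and Ding, 2021). Building on Beran (1987), Cohen and Fogarty (2022) gave a general construction of such statistics, in which the quantity to be permuted is a large-sample Gaussian $p$-value computed from a conservative covariance estimate. Their Theorem 1 covers complete randomization and rerandomization (Morgan and Rubin, 2012).

That theorem rests on the inequality of Anderson (1955), so it requires mirror symmetry. Cohen and Fogarty asked whether multivariate one-sided tests remain valid for $\alpha\le1/2$. Ehm and Krüger (2018) had made a related conjecture. Fogarty (2026) proved that enlarging a Gaussian covariance cannot increase the probability of a convex set if the resulting probability is at least one half. This answers the question under complete randomization. It does not cover rerandomization, where the limit law is not Gaussian (Li, Ding and Rubin, 2018).

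We show that under rerandomization the answer is negative, and we give two sharp results in its place. The first is the worst-case size over all quasi-convex statistics and all convex balance criteria. The second is a necessary and sufficient condition for validity over this class at levels up to $0.1$, given a bound on the correlation between outcomes and covariates. The least favorable experiment turns out to have one outcome, one covariate and a half-line as its balance region. Our results also dispense with the fourth moments assumed by Cohen and Fogarty.

Notation is set out in §2 and the results are stated in §3. Section 4 presents the underlying comparison inequality and outlines its proof, and §5 records what remains open. Full proofs are in the appendix.

## 2 Notation and review

### 2.1 Finite populations and rerandomized designs

Unit $i=1,\dots,N$ has fixed potential outcomes $y_i(0),y_i(1)\in\mathbb R^d$ and covariates $x_i\in\mathbb R^k$. The average effect is $\bar\tau$. An assignment $Z\in\{0,1\}^N$ treats $n_1$ units and reveals the outcomes $y(Z)$. Write $\hat\tau$ and $\hat\delta$ for the differences in mean outcomes and mean covariates between the arms. Given a balance region $M\subseteq\mathbb R^k$, the design draws $Z$ uniformly from the set $\Omega$ of assignments with $\sqrt N\hat\delta\in M$.

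**Condition 1.** $M$ is closed and convex with nonempty interior.

Complete randomization has $M=\mathbb R^k$. The Mahalanobis criterion, with standardized covariates, takes $M$ to be a centered ball.

### 2.2 Regularity conditions

**Assumption 1.** $n_1/N\to p\in(0,1)$.

**Assumption 2.** The finite population mean and covariance of $(y_i(0),y_i(1),x_i)$ converge, and
$$V=\begin{pmatrix}V_{\tau\tau}&V_{\tau\delta}\\ V_{\delta\tau}&V_{\delta\delta}\end{pmatrix}=\lim\frac{\operatorname{cov}\big((1-p)y_i(1)+py_i(0),\,x_i\big)}{p(1-p)}\succ0,$$
where $\operatorname{cov}$ is the covariance matrix of the stacked vector.

**Assumption 3.** The largest squared distance of $(y_i(0),y_i(1),x_i)$ from its mean is $o(N)$.

Under complete randomization, $V$ is the limiting covariance of $\sqrt N(\hat\tau-\bar\tau,\hat\delta)$. Let $R^2$ be the largest eigenvalue of $V_{\tau\tau}^{-1}V_{\tau\delta}V_{\delta\delta}^{-1}V_{\delta\tau}$, so that $R$ is the largest canonical correlation. For $d=1$ this is the usual $R^2$ of the rerandomization literature.

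We write $\varphi,\Phi,\gamma$ for the standard Gaussian density, distribution function and measure, and set $\lambda=\varphi/\Phi$.

## 3 Gaussian prepivoting without symmetry

### 3.1 The size of the prepivoted test

Consider a statistic $T=f_{\hat\xi}(\sqrt N\hat\tau)$ and a covariance estimator $\hat V$. Let $Z'$ be an independent copy of $Z$.

**Condition 2.** $f_\eta(t)$ is jointly continuous in $(\eta,t)$ and quasi-convex in $t$. Each level set $\{t:f_\eta(t)=c\}$ is Lebesgue null.

**Condition 3.** $\hat\xi(y(Z),Z)\to\xi$ and $\hat\xi(y(Z),Z')\to\tilde\xi$ in probability, for some indices $\xi,\tilde\xi$.

**Condition 4.** For some $\Delta\succeq0$, $\hat V(y(Z),Z)\to V+\operatorname{diag}(\Delta,0)$ and $\hat V(y(Z),Z')\to\tilde V$ in probability. Here $p(1-p)\tilde V$ is the probability limit of the covariance matrix of the vectors $(y_i(Z_i),x_i)$.

The requirement on level sets is what allows a probability integral transform. The usual unpooled estimator satisfies Condition 4, with $\Delta$ the limiting covariance of the individual effects.

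For $(A^*,B^*)\sim\mathcal N(0,\hat V)$, with the data held fixed, the prepivoted statistic and its randomization $p$-value are
$$G=\mathbb P\{f_{\hat\xi}(A^*)\le T\mid B^*\in M\},\qquad p_G=\frac1{|\Omega|}\sum_{z\in\Omega}\mathbb 1\{G(y(Z),z)\ge G(y(Z),Z)\}.$$
Set $G=0$ when it is undefined. Under the sharp null, $\mathbb P(p_G\le\alpha)\le\alpha$ for every $N$.

By the *weak null* we mean $\bar\tau=0$. When every $f_\eta$ is coordinatewise nondecreasing, we allow the composite null $\bar\tau\le0$. Put
$$\operatorname{size}_G(\alpha)=\limsup_{N\to\infty}\mathbb P(p_G\le\alpha).$$

Two functions describe this size. Let $\mathcal E$ be standard exponential, $U$ an independent standard Gaussian, and $Q_\alpha$ the $\alpha$-quantile. Define
$$\beta(\alpha)=1-\exp\Big\{-\sup_{\sigma\ge0}Q_\alpha(\mathcal E+\sigma U)\Big\}.$$
Next let $(A_0,B_0)$ be standard bivariate Gaussian with correlation $\rho\in(0,1)$, and let $x_m$ be the mode of $A_0$ given $B_0\le m$. Define
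$$\alpha^*(\rho)=\inf_{m\in\mathbb R}\mathbb P(A_0>x_m\mid B_0\le m).$$

**Theorem 1.** *Consider all experiments and statistics, of any fixed dimensions $d$ and $k$, that satisfy Assumptions 1–3, Conditions 1–4 and the weak null.*

*(a) For $0<\alpha<1/2$,*
$$\sup\operatorname{size}_G(\alpha)=\beta(\alpha),\qquad\text{and}\qquad \alpha<\beta(\alpha)\le1-\sqrt{1-2\alpha}.$$
*The supremum is unchanged if one allows only the Mahalanobis criterion and the statistic $T_{\max}=\max_i\sqrt N\hat\tau_i/\hat V_{\tau\tau,ii}^{1/2}$.*

*(b) Let $0<\alpha\le0.1$ and $0<\rho<1$. Then $\operatorname{size}_G(\alpha)\le\alpha$ holds in every case with $R\le\rho$ if and only if $\alpha\le\alpha^*(\rho)$.*

*(c) If $\alpha^*(\rho^2)<\alpha<1/2$, then $\operatorname{size}_G(\alpha)>\alpha$ for $T_{\max}$ in some Mahalanobis design with $R\le\rho$.*

**Corollary 1.** *We have $\alpha^*(\rho)\ge\arccos(\rho)/\pi$. Hence, for $\alpha\le0.1$, the test is asymptotically valid whenever $R\le\cos(\pi\alpha)$.*

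The corollary gives validity for $R^2\le0.904$ at the 10% level, for $R^2\le0.975$ at 5%, and for $R^2\le0.993$ at 2.5%. With no information about $R$, part (a) bounds the size of the 5% test by $0.0514$. It also shows that nominal level $\alpha-\alpha^2/2$ always gives size at most $\alpha$.

**Example 1 (Directional statistics).** $T_{\max}$ satisfies Condition 2, as does the signed Euclidean distance from $\sqrt N\hat\tau$ to the negative orthant. Both are coordinatewise nondecreasing, so both may be used to test $\bar\tau\le0$.

### 3.2 Prepivoting given the observed imbalance

The excess in Theorem 1(a) can be removed without lowering the nominal level. Define
$$G^c=\mathbb P\{f_{\hat\xi}(A^*)\le T\mid B^*=\sqrt N\hat\delta\},$$
and enumerate it over the whole of $\Omega$, recomputing $\hat\delta$ for each assignment.

**Theorem 2.** *Suppose that Assumptions 1–3, Conditions 2–4 and the weak null hold. Let $M$ be any Borel set with positive measure and null boundary. Then $\operatorname{size}_{G^c}(\alpha)\le\alpha$ for $0<\alpha\le1/2$, with equality if $\bar\tau=0$ and $\Delta=0$. The test is exact under the sharp null.*

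Unlike Theorem 1, this follows quickly from Fogarty's inequality. Conditioning on balance is an established idea (Branson and Miratrix, 2019). For $d=1$ and $f(t)=t$, $G^c$ is a monotone function of a regression-adjusted $t$-statistic; compare Zhao and Ding (2021).

## 4 Gaussian comparison after conditioning on balance

### 4.1 The comparison inequality

Let $(A,B)\sim\mathcal N(0,V)$ and $W\sim\mathcal N(0,\Delta)$ be independent, and write $\mathbb P_M=\mathbb P(\,\cdot\mid B\in M)$. In the limit, the test is calibrated with $A+W$ and applied to $A$.

**Proposition 1.** *Assume Condition 1. Let $K$ be closed and convex with $\mathbb P_M(A+W\in K)\ge1-\alpha$, where $0<\alpha<1/2$.*

*(a) $\mathbb P_M(A\notin K)\le\beta(\alpha)$.*

*(b) If $R\le\rho$ and $\alpha\le\min\{0.1,\alpha^*(\rho)\}$, then $\mathbb P_M(A\notin K)\le\alpha$.*

*Proof of (a).* The function $q(w)=\mathbb P_M(A+w\in K)$ is positive. It is log-concave, being a marginal of a log-concave function (Prékopa, 1973). Write $q(0)=e^{-a}$. Then $q(w)\le\min(1,e^{\ell^\top w-a})$ for some vector $\ell$. With $\sigma^2=\ell^\top\Delta\ell$,
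$$1-\alpha\le\mathbb Eq(W)\le\mathbb E\min(1,e^{\sigma U-a})=\mathbb P(\mathcal E+\sigma U\ge a).\tag{1}$$
Hence $a\le Q_\alpha(\mathcal E+\sigma U)$. ∎

### 4.2 Outline of the remaining argument

For part (b), we add the noise $W$ gradually. It then suffices to show that $q$ has nonpositive second derivatives wherever $q>1-\alpha$. Given $B$, the probit of the acceptance probability is concave by Ehrhard's inequality, as in Fogarty (2026). The bound on $R$ makes it Lipschitz in $B$. The localization method of Lovász and Simonovits (1993) reduces $M$ to a segment.

If the probit is monotone on the segment, we transport the segment to a half-line and obtain exactly the threshold $\alpha^*(\rho)$ (Lemma B). Otherwise there are two cases. In one, a variant of Ehrhard's symmetrization makes the probit monotone (Lemmas C and E). In the other, a direct estimate of the second variation rules out a counterexample (Lemma D). For the second-variation form of Ehrhard's inequality itself, see Kolesnikov and Milman (2017).

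## 5 Discussion

### 5.1 Open questions

The necessity in Theorem 1(b) holds for all $\alpha<1/2$, but we prove sufficiency only for $\alpha\le0.1$. The restriction comes from Lemma D, and we do not know whether it can be removed.

The boundary in part (b) is exact over all convex criteria. Over symmetric criteria, or the Mahalanobis criterion alone, we obtain only a bracket. For $\alpha\le0.1$, validity holds if $\alpha\le\alpha^*(\rho)$ and can fail if $\alpha>\alpha^*(\rho^2)$.

### 5.2 Summary

One-sided Gaussian prepivoting is not always conservative after rerandomization. Its worst-case size is $\beta(\alpha)$, and at conventional levels any excess requires covariates that predict some combination of outcomes almost perfectly. Conditioning on the observed imbalance inside the prepivot eliminates the excess.

# Appendix

## A Useful lemmas

### A.1 Results from the literature

**(F1)** (Ehrhard, 1983.) $\Phi^{-1}\circ\gamma$ is concave under Minkowski combinations of convex sets. In particular, $\Phi^{-1}\{\Phi(x)\gamma[a,b]\}$ is concave in $(x,a,b)$ on $a<b$. The same holds with $x=\infty$ or $a=-\infty$ held fixed.

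**(F2)** (Sampford, 1953.) $\lambda$ is convex, and $-\lambda'(x)=\lambda(x)\{\lambda(x)+x\}\in(0,1)$.

**(F3)** (Fradelizi and Guédon, 2004.) Let $F_1,F_2$ be continuous on a compact convex set. Among log-concave probability measures on that set with $\int F_1\ge0$, if there are any, $\int F_2$ is maximized by a point mass or by a measure with log-affine density on a segment.

**(F4)** (Ishige, Salani and Takatsu, 2024.) Let $\Psi$ be a distribution function with smooth positive density $\psi$ such that $(\log\psi)'$ is concave. If $u:\mathbb R^n\to[0,1)$ and $\Psi^{-1}\circ u$ is concave, with the value $-\infty$ allowed, then $\Psi^{-1}\circ(u*\gamma)$ is concave.

### A.2 Localization and the monotone case

For the rest of Appendix A, fix $\rho\in(0,1)$ and $0<\alpha\le\min\{0.1,\alpha^*(\rho)\}$. Put
$$s=\rho/\sqrt{1-\rho^2},\qquad h(y)=y/\varphi(y),\qquad c=\Phi^{-1}(0.9).$$
To a bounded interval $[l,v]$ we associate $m,\kappa,j$ and $J$ by
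$$\lambda(m)=\frac{\varphi(v)}{\gamma[l,v]},\qquad \kappa=\frac{\Phi(m)}{\gamma[l,v]}=\frac{\varphi(m)}{\varphi(v)},\qquad j=\frac v{\lambda(m)},\qquad J(a,b)=\Phi^{-1}(\kappa\gamma[a,b]).\tag{2}$$
Since $\lambda$ is decreasing, $m<v$. Also $J(l,v)=m$ and $\partial_bJ(l,v)=1$.

**Lemma A.** *Let $\nu$ be a finite measure on a compact convex set $C\subset\mathbb R^k$, with log-concave density relative to $\gamma$. Let $F_1,F_2$ be continuous on $C$, with $F_2\le0$ wherever $F_1\ge0$. Suppose that $\int F_1\,d\nu\ge0$ and $\int F_2\,d\nu>0$. Then some segment in $C$ has a unit-speed parametrization by $y\in[l,r]$ for which*
$$\int_l^rF_1\,d\gamma\ge0,\qquad\int_l^rF_2\,d\gamma>0.$$

*Proof.* Apply (F3) to the functions $F_i(b)e^{-|b|^2/2}$. The hypothesis excludes a point mass. On a segment, a log-affine function times $e^{-|b|^2/2}$ is proportional to $\varphi(y)$ for a suitable origin of arclength. ∎

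**Lemma B.** *Let $\nu$ be a probability measure on a closed interval $I$, with log-concave density relative to $\gamma$. Let $g(y,t)$ be concave on $I\times(-t_0,t_0)$, and nonincreasing and $s$-Lipschitz in $y$. Put $q(t)=\int\Phi(g(y,t))\,d\nu(y)$. If $q(0)>1-\alpha$, then $q(t)+q(-t)\le2q(0)$ for $|t|<t_0$.*

*Proof.* Suppose the conclusion fails at some $t$.

*Step 1: reduction to a segment.* Both strict inequalities survive conditioning $\nu$ on a large compact interval. Apply Lemma A with
$$F_1=\Phi(g(\cdot,0))-(1-\alpha),\qquad F_2=\Phi(g(\cdot,t))+\Phi(g(\cdot,-t))-2\Phi(g(\cdot,0)).$$
Its hypothesis holds because $\Phi(x+u)+\Phi(x-u)\le2\Phi(x)$ for $x\ge0$. We may therefore take $\nu$ to be $\gamma$ conditioned on $[l,r]$, with $q(0)\ge1-\alpha$. Orient the segment so that $g$ is nonincreasing.

*Step 2: transport to a half-line.* Use (2) with $v=r$, and put $z(y)=J(l,y)$ and $\zeta=1/z'$. Differentiation gives
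$$\zeta'=y\zeta-z,\qquad(\varphi\zeta')'=\varphi\cdot(\zeta-1/\zeta),\qquad\zeta(r)=1,\qquad\zeta'(r)=r-m>0.$$
If $\zeta'$ had a largest zero $y_0<r$, then $\zeta<1$ on $(y_0,r)$. So $\varphi\zeta'$ would decrease from zero to a positive value, which is impossible. Thus $\zeta$ is increasing and at most one, and $z^{-1}$ is increasing, convex and 1-Lipschitz.

The function $g(z^{-1}(\cdot),\cdot)$ therefore retains all the hypotheses. So we may take $\nu$ to be the law of $Y$, a standard Gaussian conditioned on $Y\le m$.

*Step 3: change of variables.* Let $X=\varepsilon+sY$, with $\varepsilon$ an independent standard Gaussian, and let $\Psi$ and $\psi$ be its distribution function and density. Put $\omega=(1+s^2)^{-1/2}$ and $n(x)=m/\omega-s\omega x$. Then $\psi(x)\propto\varphi(\omega x)\Phi(n(x))$, and
$$(\log\psi)'(x)=-\omega^2x-s\omega\lambda(n(x))$$
is decreasing and concave by (F2).

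Given $X=x$, the law of $Y$ is $\mathcal N(s\omega^2x,\omega^2)$ conditioned on $(-\infty,m]$. Hence $Y=L(X,U)$, where $U$ is a standard Gaussian independent of $X$ and
$$L(x,u)=s\omega^2x+\omega\Phi^{-1}\{\Phi(u)\Phi(n(x))\}.$$
The function $L$ is concave by (F1). It is nondecreasing in $x$, because the conditional laws have monotone likelihood ratio. Moreover, $x-sL(x,u)$ increases in $x$ at rate at least $\omega^2$. It follows that
$$x-sL(x,u)-g(L(x,u),t)$$
increases strictly in $x$ from $-\infty$ to $\infty$. This expression is convex in $(x,u,t)$, since $sy+g(y,t)$ is concave and nondecreasing in $y$. Its zero $x=\chi(u,t)$ is therefore concave, and
$$q(t)=\mathbb P\{\varepsilon\le g(Y,t)\}=\mathbb E\Psi(\chi(U,t)).$$

Set $\chi=-\infty$ for $|t|\ge t_0$. Apply (F4) to $(u,t')\mapsto\Psi(\chi(u,\delta t'))$, evaluate at $(0,t/\delta)$, and let $\delta\downarrow0$. This shows that $\Psi^{-1}\circ q$ is concave.

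*Step 4: conclusion.* The law of $\omega X$ is that of $A_0$ given $B_0\le m$. Since $q(0)\ge1-\alpha^*(\rho)$, the point $x=\Psi^{-1}(q(0))$ is at or beyond the mode of $\psi$. Concavity of $(\log\psi)'$ gives, for $u\ge0$,
$$\log\psi(x+u)-\log\psi(x-u)\le2u(\log\psi)'(x)\le0.$$
So $\Psi(x+u)+\Psi(x-u)\le2\Psi(x)=2q(0)$. By Step 3, $q(t)+q(-t)$ is at most the left side for some $u$. This is a contradiction. ∎

### A.3 Two lemmas for the nonmonotone case

**Lemma C.** *In (2), if $j<3/5$, then $J$ is concave on $l\le a<b\le v$.*

*Proof.* For $\kappa\le1$ this is (F1). Suppose $\kappa>1$. Then
$$|m|<v<0.6\lambda(m),\qquad J(a,b)\le b.$$
The last inequality holds because $\kappa\gamma[l,b]-\Phi(b)$ increases in $b$ and is negative at $v$.

Write $z=J(a,b)$. Along a line with velocity $(a',b')$, put $u_1=\varphi(a)a'$ and $u_2=\varphi(b)b'$. Then
$$\varphi(z)z''/\kappa=\kappa h(z)(u_2-u_1)^2+h(a)u_1^2-h(b)u_2^2.$$
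Since $h(b)>h(a)$, maximizing with $u_2-u_1$ fixed reduces concavity to
$$\kappa h(z)+\frac{h(a)h(b)}{h(b)-h(a)}\le0.\tag{3}$$
By continuity we may assume $abz\ne0$. Note that $(1/h)'=-(1+y^{-2})\varphi$. For $ab>0$, (3) therefore follows from
$$z<0,\qquad\mathbb E(U^{-2}\mid a\le U\le b)\ge\mathbb E(U^{-2}\mid U\le z)=\frac{\lambda(z)}{|z|}-1.\tag{4}$$
The right side is increasing on $z<0$.

*Case $b<0$.* The map $y\mapsto J(a,y)\le y$ carries the first conditional law in (4) to the second. This proves (4).

*Case $a>0$.* The first expectation in (4) is at least $v^{-2}$. If $m\le-0.4$, then $z\le m$, and (F2) gives
$$v^2\Big\{\frac{\lambda(z)}{|z|}-1\Big\}\le0.36\lambda(m)^2\frac{\lambda(m)+m}{|m|}\le0.36\frac{\lambda(m)}{|m|}\le0.9\lambda(-0.4)<1,$$
because $\lambda(-0.4)<1.07$. If $m>-0.4$, then $v<0.65$ and
$$\Phi(z)\le\varphi(0)\frac{\Phi(0.65)-1/2}{\varphi(0.65)}<0.3<\Phi(-1/2).$$
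So the right side of (4) is at most $2\lambda(-1/2)-1<1.3<v^{-2}$.

*Case $a<0<b$.* Inequality (3) is immediate if $z<0$. If $z>0$, then $0<m<v<0.6\lambda(0)<1/2$. Hence $\kappa<e^{1/8}$ and
$$\Phi(a)<\Phi(1/2)-e^{-1/8}/2<0.251<\Phi(-2/3).$$
In particular, $z\le\min(b,|a|)$. Now (3) says that
$$H(a,b):=\frac1{\kappa h(z)}-\frac1{h(b)}+\frac1{h(a)}\ge0.$$
We have $\partial_bH=\varphi(b)(b^{-2}-z^{-2})\le0$ and $\partial_aH=\varphi(a)(z^{-2}-a^{-2})\ge0$. Therefore
$$H(a,b)\ge H(l,v)=\varphi(v)(1/m-1/v)-\varphi(l)/|l|.$$
Since $\lambda(1/2)>1/2$, we have $(1/\lambda)'=1+y/\lambda<2\le1/(2y^2)$ on $(0,1/2]$. Thus
$$\Phi(l)=\varphi(v)\{1/\lambda(v)-1/\lambda(m)\}\le\tfrac12\varphi(v)(1/m-1/v).$$
Finally, $l<-2/3$ gives $\varphi(l)/|l|\le\frac32\lambda(-2/3)\Phi(l)<2\Phi(l)$. So $H(l,v)\ge0$. ∎

**Lemma D.** *Let $g$ be smooth and concave on $[l,r]\times\mathbb R$, with $g(l,0)>c$ and $g(r,0)<0$. Define $v\in(l,r)$ by $g(v,0)=c$. If $j\ge3/5$ in (2), then*
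$$\int_l^r\partial_t^2\Phi(g(y,t))\big|_{t=0}\,d\gamma(y)\le0.$$

*Proof.* Evaluate everything at $t=0$, using primes for derivatives in $y$ and dots for derivatives in $t$. Put $w=\varphi(g)\varphi(y)$, and let $S$ solve
$$S'=gw+g''S^2/w,\qquad S(l)=0.$$
Concavity of $g$ in the direction $(S\dot g/w,1)$ gives
$$-\varphi(y)\partial_t^2\Phi(g)=w(g\dot g^2-\ddot g)\ge(S\dot g^2)'.$$
It is thus enough to show that $S$ exists and is positive on $(l,r]$. It is positive near $l$, and it cannot blow up while positive because $S'\le gw$.

Suppose $S$ has a first zero $y_2\in(l,r]$. Then $g(y_2)\le0$, so $y_2\ge y_0$, where $y_0>v$ is the zero of $g$. On $(l,y_2)$ put
$$x=\Phi(g),\qquad u=\gamma[l,y],\qquad D=\Big(\frac wS+g'\Big)\frac{\varphi(g)}{\varphi(y)},\qquad\Gamma=uD.$$
Then $D\to\infty$ as $y\uparrow y_2$, and differentiation gives
$$D'=-h(g)\varphi(y)D^2+h(y)x',\qquad\Gamma'=\frac{\varphi(y)}u\Gamma\{1-h(g)\Gamma\}+uh(y)x'.\tag{5}$$
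Also $\Gamma(l+)=1/h(g(l))\le1/h(c)<0.14$.

On $(l,v]$ the first term of $\Gamma'$ is nonpositive whenever $\Gamma\ge1/h(c)$. The second term is positive only in two situations:

- $y>0$ and $x'>0$, where $uh(y)\le j$;
- $y<0$ and $x'<0$, where $u|h(y)|\le|y|/\lambda(y)\le1$.

By concavity of $g$, at most one of these occurs. As $x$ is unimodal with values in $[0.9,1]$,
$$\Gamma(v)<0.14+0.1\max(1,j)\le0.4j.$$
Since $j=u(v)h(v)$, this says that $D(v)<0.4h(v)$.

Between $v>0$ and $y_0$, $x$ falls from $0.9$ to $0.5$, and $D'\le h(v)x'$. So $D$ becomes negative before $y_0$. By (5), $D'<0$ at any zero of $D$ beyond $v$. Hence $D$ stays negative, contradicting $D\to\infty$. ∎

### A.4 Concavity at large probabilities

**Lemma E.** *Let $M\subset\mathbb R^k$ be compact and convex with nonempty interior. Let $g(b,t)$ be smooth and concave on $\mathbb R^k\times\mathbb R$, and $s$-Lipschitz in $b$. Put $q(t)=\int_M\Phi(g(b,t))\,d\gamma(b)/\gamma(M)$. If $q(0)>1-\alpha$, then $q''(0)\le0$.*

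*Proof.* Suppose $q''(0)>0$. Apply Lemma A with
$$F_1=\Phi(g(\cdot,0))-q(0),\qquad F_2=\partial_t^2\Phi(g)|_{t=0}=\varphi(g)(\ddot g-g\dot g^2).$$
Note that $F_2\le0$ wherever $g(\cdot,0)\ge0$.

On the resulting segment $[l,r]$, the set $\{F_1\ge0\}$ is an interval. If it contains neither $l$ nor $r$, then $\int_l^yF_1\,d\gamma$ is negative at its left end and positive at its right end. Split $[l,r]$ at a zero in between. Both pieces have $\int F_1\,d\gamma\ge0$, and we keep one with $\int F_2\,d\gamma>0$. After a reflection, we may thus assume in every case that $F_1(l)\ge0$.

Then $g(l,0)>c$. Since $F_2>0$ somewhere, concavity gives $g(r,0)<0$. Define $v$ by $g(v,0)=c$ and use (2). Lemma D shows that $j<3/5$, so $J$ is concave by Lemma C.

We now rearrange $g$. Let $\tilde r=r-v+m$, and let $\tilde\nu$ have Lebesgue density
$$\varphi(y)/\kappa\quad(y\le m),\qquad\varphi(y-m+v)\quad(m\le y\le\tilde r).$$
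Its mass is $\gamma[l,r]$. Its density relative to $\gamma$ is continuous at $m$, constant to the left, and exponentially decreasing to the right. That density is therefore log-concave.

Choose $t_0$ so that $g(l,t)>g(v,t)$ for $|t|<t_0$. On the open convex set $\{(\theta,t):|t|<t_0,\ \theta<\max_{[l,r]}g(\cdot,t)\}$, define $a,b,z$ by
$$[a,b]=\{y\in[l,r]:g(y,t)\ge\theta\},\qquad\tilde\nu(-\infty,z]=\gamma[a,b],\qquad z\le\tilde r.$$
Here $a$ is convex and $b$ is concave in $(\theta,t)$. Two open sets cover the domain.

- Where $\theta>g(v,t)$, we have $b<v$ and $z=J(a,b)$. The function $J$ is concave, decreasing in $a$ and increasing in $b$.
- Where $\theta<g(l,t)$, we have $a=l$. Then $z=J(l,b)$ for $b\le v$, and $z=b-v+m$ for $b\ge v$. This is an increasing concave function of $b$, since $\partial_bJ(l,v)=1$.

So $z$ is locally concave, and hence concave. Consequently
$$\tilde g(y,t)=\sup\{\theta:z(\theta,t)\ge y\},\qquad y\le\tilde r,$$
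is concave, and nonincreasing in $y$. It equals $g(y-m+v,t)$ on $[m,\tilde r]$, so by concavity it is $s$-Lipschitz in $y$ throughout.

By construction, $\tilde g(\cdot,t)$ has the same distribution under $\tilde\nu$ as $g(\cdot,t)$ has under $\gamma$ on $[l,r]$. Lemma B, applied to $\tilde g$ and the normalized $\tilde\nu$, now gives $\int_l^rF_2\,d\gamma\le0$. This is a contradiction. ∎

## B Proof of main results

### B.1 Proof of Proposition 1(b)

Transform $B$ linearly so that $V_{\delta\delta}=I$. Write $A=\Lambda B+\varepsilon$, with $\varepsilon\sim\mathcal N(0,\Sigma)$ independent of $B$ and $\Sigma\succ0$. The condition $R\le\rho$ is equivalent to $\Lambda\Lambda^\top\preceq s^2\Sigma$.

Put $P(u)=\mathbb P_M(A+\sqrt uW\in K)$, and suppose $P(0)<1-\alpha\le P(1)$. Replacing $K$ by a small closed neighborhood, we may assume $P(0)<1-\alpha<P(1)$.

Let $H_u(w)=\Phi^{-1}\mathbb P(\varepsilon+\sqrt uW+w\in K)$. This function is smooth, and it is concave by (F1). The Neyman–Pearson lemma gives
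$$|H_u(w)-H_u(w')|\le|(\Sigma+u\Delta)^{-1/2}(w-w')|.$$
Write $\Delta=\sum_ie_ie_i^\top$. Each function $g_i(b,t)=H_u(\Lambda b+te_i)$ is then concave, and $s$-Lipschitz in $b$. Let $q_i$ be the corresponding function in Lemma E. Then $q_i(0)=P(u)$, and the heat equation gives $P'(u)=\frac12\sum_iq_i''(0)$.

Lemma E extends to unbounded $M$ here by intersecting with large balls, because $\partial_t^2\Phi(g_i)$ is bounded. So $P'\le0$ wherever $P>1-\alpha$. This contradicts $P(0)<1-\alpha<P(1)$. ∎

### B.2 The limiting rejection probability

Let $F$ be the distribution function of $f_\xi(A+W)$ under $\mathbb P_M$, and $F_b$ its distribution function given $B=b$. Define
$$K=\{t:F(f_\xi(t))\le1-\alpha\},\qquad K_b=\{t:F_b(f_\xi(t))\le1-\alpha\}.$$
By Condition 2 these sets are closed and convex, and
$$\mathbb P_M(A+W\in K)=\mathbb P(A+W\in K_b\mid B=b)=1-\alpha.\tag{6}$$

**Lemma F.** *Under the hypotheses of Theorem 2, for $0<\alpha<1$,*
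$$\operatorname{size}_G(\alpha)\le\mathbb P_M(A\notin K),\qquad\operatorname{size}_{G^c}(\alpha)\le\mathbb P_M(A\notin K_B).$$
*If $\bar\tau=0$, the rejection probabilities converge to these bounds.*

*Proof.* Under complete randomization and Assumptions 1–3, $\sqrt N(\hat\tau-\bar\tau,\hat\delta)$ converges in law to $(A,B)$, and the sample means and covariances in each arm are consistent (Li and Ding, 2017, Theorem 5 and Proposition 3). The set $M$ is a continuity set of positive probability. Under rerandomization, the limit law is therefore $\mathbb P_M$, and consistency is preserved.

By Condition 2 and dominated convergence, $G$ and $G^c$ are continuous functions of $(\hat V,\hat\xi,\sqrt N\hat\tau,\sqrt N\hat\delta)$ on $\hat V\succ0$. If $\bar\tau=0$, they converge in law to $F(f_\xi(A))$ and $F_B(f_\xi(A))$. These limits have no atoms, because $(A,B)$ and $(A+W,B)$ have equivalent laws. If $\bar\tau\le0$ and $f_\eta$ is nondecreasing, replacing $\hat\tau$ by $\hat\tau-\bar\tau$ can only increase both statistics, and gives the same limits.

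For the reference distribution, consider the imputed population $(y_i(Z_i),x_i)$. It satisfies Assumption 3 uniformly in $Z$. Its covariance converges in probability to $p(1-p)\tilde V\succeq pC_1+(1-p)C_0$, where $C_z$ is the limiting covariance of $(y_i(z),x_i)$. A common null vector of $C_0$ and $C_1$ would be a null vector of $V$, so $\tilde V\succ0$.

Realize the assignments for all $N$ on one probability space. Every subsequence has a further subsequence along which, almost surely, this covariance converges and the limits involving $Z'$ in Conditions 3–4 hold conditionally on $Z$. Along it, the same central limit theorem applies to the imputed population, with covariance $\tilde V$. That covariance is consistently estimated, so the conditional law of either prepivoted statistic tends to the uniform law.

Both reference distribution functions thus converge uniformly, in probability, to the uniform one. Hence $p_G=1-G+o_p(1)$ and $p_{G^c}=1-G^c+o_p(1)$, which proves the lemma. ∎

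### B.3 Proof of Theorem 1

*Upper bounds.* Lemma F, (6) and Proposition 1 give the upper bound on the size in (a) and the sufficiency in (b).

For $a\ge0$ and any $u$, we have $\min(1,e^{u-a})+\min(1,e^{-u-a})\le1+e^{-2a}$. With the identity in (1), this gives $\beta(\alpha)\le1-\sqrt{1-2\alpha}$. At $a=-\log(1-\alpha)$, as $\sigma\downarrow0$,
$$\mathbb P(\mathcal E+\sigma U\ge a)=(1-\alpha)(1+\sigma^2/2)+o(\sigma^2).$$
Therefore $\beta(\alpha)>\alpha$.

*Every pair $(V,\Delta)$ occurs.* Take $p=1/2$. Choose uniformly bounded vectors $(u_i,x_i,\tau_i)$ with mean zero and covariance $\operatorname{diag}(V/4,\Delta)$. Set $y_i(1)=u_i+\tau_i/2$ and $y_i(0)=u_i-\tau_i/2$, and use the unpooled covariance estimator. By Lemma F, it suffices to construct examples in the Gaussian limit.

*Scalar examples.* Let $\Pi(\rho,m,\sigma)$ be the limiting rejection probability when $(A,B)=(A_0,B_0)$, $M=(-\infty,m]$, $f(t)=t$ and $\Delta=\sigma^2$.

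Suppose $\alpha>\alpha^*(\rho)$. For some $m$, the $(1-\alpha)$-quantile $x$ of $A_0$ given $B_0\le m$ lies strictly below the mode. If $\Psi$ is the distribution function of this law, then $\Psi''(x)>0$, and
$$\mathbb E\Psi(x-\sigma U)=1-\alpha+\tfrac12\sigma^2\Psi''(x)+o(\sigma^2).$$
For small $\sigma>0$ the critical value is therefore below $x$, so $\Pi(\rho,m,\sigma)>\alpha$. This proves the necessity in (b).

Next let $m\to-\infty$ with $1-\rho^2=m^{-4}$. Given $B_0\le m$, the variable $|m|(A_0-\rho m)$ converges in law to $-\mathcal E$. For $\sigma>0$ it follows that
$$\Pi(\rho,m,\sigma/|m|)\to\mathbb P\{\mathcal E<Q_\alpha(\mathcal E+\sigma U)\}.$$
Hence $\sup\Pi=\beta(\alpha)$.

*Mahalanobis examples.* We show that $\Pi(\rho^2,m,\sigma)$ is a limit of sizes of $T_{\max}$ in Mahalanobis designs with $R\le\rho$. With the scalar examples, this completes (a) and proves (c).

Let $B,B'$ be independent standard Gaussian vectors in $\mathbb R^k$, and put
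$$C=\rho B+\sqrt{1-\rho^2}B',\qquad M=\{b:|b|^2\le k+m\sqrt{2k}\}.$$
For unit vectors $e_1,\dots,e_d$, independent standard Gaussians $\varepsilon_i$ and $\delta>0$, set
$$A_i=e_i^\top C+\delta\varepsilon_i,\qquad W_i=\sigma U/\sqrt2.$$
Then $V\succ0$ and $R\le\rho$. All $A_i+W_i$ have the same variance. The test therefore compares $\max_iA_i$ with the $(1-\alpha)$-quantile of $\max_iA_i+\sigma U/\sqrt2$ under $\mathbb P_M$.

Let $\delta\downarrow0$, and then let the $e_i$ become dense in the sphere, so that $\max_iA_i\to|C|$. As $k\to\infty$, the central limit theorem and the delta method show that
$$\Big(\sqrt2(|C|-\sqrt k),\ \frac{|B|^2-k}{\sqrt{2k}}\Big)$$
tends to a standard bivariate Gaussian with correlation $\operatorname{corr}(C_1^2,B_1^2)=\rho^2$. At each stage the limit laws are continuous and the critical quantile is unique. So the rejection probabilities converge to $\Pi(\rho^2,m,\sigma)$. ∎

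### B.4 Proof of Corollary 1

Put $\bar\rho=\sqrt{1-\rho^2}$ and $u=(m-\rho x_m)/\bar\rho$. The equation for the mode gives
$$x_m=-(\rho/\bar\rho)\lambda(u)<0,\qquad x_m-\rho m=-\rho\bar\rho\{\lambda(u)+u\}<0.$$
Let $P_0=\mathbb P(A_0>0\mid B_0\le0)=\arccos(\rho)/\pi$. For $m\ge0$,
$$\mathbb P(A_0>x_m\mid B_0\le m)\ge\mathbb P(A_0>0\mid B_0\le m)\ge P_0.$$
For $m<0$, the law of $m-B_0$ given $B_0\le m$ is stochastically smaller than it is at $m=0$, by monotone likelihood ratio. Writing $A_0=\rho B_0+\bar\rho U$, we obtain
$$\mathbb P(A_0>x_m\mid B_0\le m)\ge\mathbb P\{\bar\rho U>\rho(m-B_0)\mid B_0\le m\}\ge P_0.\qquad∎$$

### B.5 Proof of Theorem 2

Theorem 2.1 of Fogarty (2026) states the following. If $X$ is a nondegenerate centered Gaussian vector, $W$ is independent and symmetric, and $K'$ is closed and convex with $\mathbb P(X+W\in K')\ge1/2$, then $\mathbb P(X\in K')\ge\mathbb P(X+W\in K')$.

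Apply this given $B=b$, with $K'=K_b-\mathbb E(A\mid B=b)$. By (6), $\mathbb P(A\notin K_b\mid B=b)\le\alpha$ for every $b$, with equality if $\Delta=0$. Integrate over $M$ and use Lemma F. Exactness under the sharp null holds for every randomization test. ∎

## References

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6.

Beran, R. (1987). Prepivoting to reduce level error of confidence sets. *Biometrika* 74.

Branson, Z. and Miratrix, L. (2019). Randomization tests that condition on non-categorical covariate balance. *J. Causal Inference* 7.

Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. *J. R. Stat. Soc. B* 84. arXiv:2002.06654.

Ehm, W. and Krüger, F. (2018). Forecast dominance testing via sign randomization. *Electron. J. Stat.* 12.

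Ehrhard, A. (1983). Symétrisation dans l'espace de Gauss. *Math. Scand.* 53.

Fogarty, C. B. (2026). Gaussian comparison above the median. arXiv:2607.06874.

Fradelizi, M. and Guédon, O. (2004). The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem. *Discrete Comput. Geom.* 31.

Ishige, K., Salani, P. and Takatsu, A. (2024). Characterization of $F$-concavity preserved by the Dirichlet heat flow. *Trans. Amer. Math. Soc.* 377. arXiv:2207.13449, Theorem 1.6.

Kolesnikov, A. V. and Milman, E. (2017). Sharp Poincaré-type inequality for the Gaussian measure on the boundary of convex sets. In *Geometric Aspects of Functional Analysis*. arXiv:1601.02925.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. *J. Amer. Statist. Assoc.* 112.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment-control experiments. *Proc. Natl. Acad. Sci.* 115.

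Lovász, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. *Random Structures Algorithms* 4.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. *Ann. Statist.* 40.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.

Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. *Ann. Math. Statist.* 24.

Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. *J. Amer. Statist. Assoc.* 116.

Zhao, A. and Ding, P. (2021). Covariate-adjusted Fisher randomization tests for the average treatment effect. *J. Econometrics* 225.
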